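\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\de}{\boldsymbol{\delta}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp Wilks theorems in the $\beta$-model\\ and the Bradley--Terry model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the log-likelihood ratio statistic $\Lambda$ in the $\beta$-model is asymptotically chi-square. The null hypothesis either specifies $r$ of the $n$ node parameters or makes them equal, and $r$ may be fixed or grow at any rate. If the parameters are bounded above and the tested nodes have expected degrees $\lambda_i\ge1$, the chi-square approximation holds if and only if $\sum_{i\le r}\lambda_i^{-1}=o(r^{1/2})$. An explicit, data-based correction restores it whenever $\sum_{i\le r}\lambda_i^{-1}=o(r)$, even if the maximum likelihood estimator does not exist. For $r=n$ and equal parameters, the best earlier theorem needs expected degrees above $n^{5/6}$. The exact threshold is $n^{1/2}$, and the corrected test only needs diverging expected degrees. We also prove Wilks theorems for arbitrary affine hypotheses with unbounded parameters, in the $\beta$-model and in the Bradley--Terry model on general comparison graphs. Finally, we show that a fixed dimensional specified null in the Bradley--Terry model has a chi-square limit, contrary to an earlier report.
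\end{abstract}

\section{Introduction}

This paper studies likelihood ratio tests in two random graph models that have one parameter for each of $n$ nodes. Write $\mu(x)=e^x/(1+e^x)$. In the $\beta$-model [\cite{CDS}], an edge joins $i$ and $j$ with probability $\mu(\beta_i+\beta_j)$. In the Bradley--Terry model [\cite{BT}], $i$ wins a comparison against $j$ with probability $\mu(\beta_i-\beta_j)$. The first is a basic model of degree heterogeneity, and the second is a basic model of ranking.

For a log-likelihood $\ell$ on $\Theta$ and a null space $\Theta_0$ of codimension $\nu=\nu_n\ge1$, let
\[
\Lambda=2\Big\{\sup_{\Theta}\ell-\sup_{\Theta_0}\ell\Big\}.
\]
This is finite even when the maximum likelihood estimator (MLE) does not exist. We write
\[
T_n\simeq\chi^2_\nu\qquad\text{if}\qquad \sup_x|\PP(T_n\le x)-\PP(\chi^2_\nu\le x)|\to0\quad\text{as }n\to\infty.
\]
For fixed $\nu$, the statement $\Lambda\simeq\chi^2_\nu$ is the conclusion of the theorem of \cite{Wilks}. For $\nu\to\infty$, it says that $(\Lambda-\nu)/(2\nu)^{1/2}$ is asymptotically standard normal.

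\cite{Y12,Y25} proved such statements for the \emph{specified null} $\beta_i=\beta_i^0$, $i\le r$, and the \emph{homogeneous null} $\beta_1=\cdots=\beta_r$. Their conditions are sufficient ones and require fairly dense graphs. They leave open where the approximation breaks down and what should replace it. We obtain the following results.

\begin{itemize}
\item In the $\beta$-model with parameters bounded above, we give a necessary and sufficient condition for $\Lambda\simeq\chi^2_\nu$ under both nulls and for every sequence $r$. It involves only the expected degrees of the tested nodes. We also give a corrected statistic that is valid as soon as these degrees diverge, however slowly (Theorem \ref{th:main}).

\item In both models, we prove $\Lambda\simeq\chi^2_\nu$ for every affine null under one condition on the Fisher information. The parameters may be unbounded, and the comparison graph may be sparse and unbalanced. The order of the condition cannot be improved when $\nu$ is the full dimension (Theorems \ref{th:affine} and \ref{th:bt}).

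\item For fixed $r$ and unbounded parameters, we weaken the known conditions by powers of $n$. We also settle the specified null in the Bradley--Terry model, where the limit is $\chi^2_{r-1}$ (Theorems \ref{th:fixed} and \ref{th:btfixed}).
\end{itemize}

The proofs rest on two approximations. First, in the coordinates $e^{\beta_i}$, the maximized log-likelihood of the $\beta$-model splits into one-node problems with a total error $O_p(1)$. Second, for a general null, we bound the maximized log-likelihood from below by one Newton step and from above by convex duality. The two bounds agree to third order.

\subsection{Related work}

The closest work is \cite{Y25}, which strengthens \cite{Y12}; we quote its arXiv version. Let $1/b_n$ and $1/c_n$ be the smallest and largest variances of a single binary observation. In the $\beta$-model, \cite{Y12} treat $r\asymp n$ under $b_n=o(n^{1/10}/(\log n)^{2/5})$ and a second condition that forces most edge probabilities to be near $1/2$. Table \ref{tab:compare} lists the conditions of \cite{Y25}. Each of them implies the corresponding condition of this paper. \cite{NB} treat the simple null and its power in the hypergraph $\beta$-model with bounded parameters.

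\begin{table}[ht]
\centering\small
\caption{Sufficient conditions for $\Lambda\simeq\chi^2_\nu$ with unrestricted parameters. In the Bradley--Terry (BT) rows, every pair is compared a positive and bounded number of times.}
\label{tab:compare}
\smallskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Model and null & \cite{Y25} & This paper\\
\hline
$\beta$, specified, $r\to\infty$ & $b_n^5/c_n^2=o(r^{1/2}/\log^2n)$ & $b_n=o(r^{1/2})$\\
$\beta$, homogeneous, $r\to\infty$ & $b_n^{15}/c_n^9=o(r^{1/2}/\log^3n)$ & $b_n=o(r^{1/2})$\\
$\beta$, both, $r$ fixed & $b_n^3/c_n=o(n^{1/6}/\log n)$ & $b_n^2/c_n+b_n\log n=o(n)$\\
BT, both, $r\to\infty$ & $b_n^7/c_n^4=o(r^{1/2}/\log^2n)$ & $b_n=o(r^{1/2})$\\
BT, homogeneous, $r$ fixed & $b_n^{11}/c_n^6=o(n^{1/2}/\log^{5/2}n)$ & $b_n=o(n^{1/2})$\\
BT, specified, $r$ fixed & reported to fail & $b_n=o(n^{1/2})$\\
\hline
\end{tabular}
\end{table}

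That sparsity inflates likelihood ratios in networks was shown by \cite{XYan} for Poisson degree-corrected block models. There the MLE is explicit given the blocks. They computed the mean and variance of the statistic by treating the degrees as independent Poisson variables. The function $\gamma$ in our correction is their mean function, up to normalization. Theorem \ref{th:main} proves that it is the right correction in the Bernoulli $\beta$-model, where the MLE is not explicit and the degrees are dependent and heterogeneous.

On the estimation side, consistency and asymptotic normality of the MLE go back to \cite{SY}, \cite{CDS} and \cite{YX}. Sparse comparison graphs are treated by \cite{Han20} and \cite{GSZ}. \cite{HLX} treat general comparison graphs using effective resistances, a one-step estimator and localization, devices that also appear in Sections \ref{sec:pfaffine} and \ref{sec:pffixed}. \cite{FJTY} construct cycle counting estimators for the sparse $\beta$-model, with Wald-type tests for a fixed number of parameters.

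For general exponential families with $p$ parameters and $N$ i.i.d.\ observations, \cite{Portnoy} obtained a Wilks theorem for a simple null when $p^{3/2}/N\to0$. \cite{CPZ} showed that this scale is sharp for logistic regression with Gaussian design and zero parameter. Theorems \ref{th:affine} and \ref{th:bt} reach the same scale for graph designs and composite nulls. When $p$ is proportional to $N$ and the design is Gaussian, \cite{SCC} found a rescaled chi-square limit.

Sections \ref{sec:beta} and \ref{sec:bt} state the results for the two models. Section \ref{sec:num} evaluates the size distortion, and Section \ref{sec:proofs} contains all proofs.

\section{Wilks theorems for the $\beta$-model}\label{sec:beta}

Let $a_{ij}=a_{ji}$, $i<j$, be independent Bernoulli variables with means $p_{ij}=\mu(\beta_i+\beta_j)$. The true parameter $\bs\beta\in\R^n$ may depend on $n$. With degrees $d_i=\sum_{j\ne i}a_{ij}$, the log-likelihood is
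\[
\ell(\bs\beta)=\sum_i\beta_id_i-\sum_{i<j}\log(1+e^{\beta_i+\beta_j}).
\]
The Fisher information $V$ has entries $v_{ij}=p_{ij}(1-p_{ij})$ for $i\neq j$ and $v_{ii}=\sum_{j\ne i}v_{ij}$. Put $\lambda_i=\E d_i$. The specified null has $\nu=r$, and the homogeneous null has $\nu=r-1$ with $r\ge2$. Define
\[
\gamma(\lambda)=2\,\E\{Y\log(Y/\lambda)\}-1,\qquad Y\sim\mathrm{Poisson}(\lambda),
\]
where $0\log0=0$. Lemma \ref{le:poisson} shows that $\gamma(\lambda)=1/(6\lambda)+O(\lambda^{-2})$.

\begin{theorem}\label{th:main}
Let $r=r_n\le n$ be any sequence, and suppose that the specified or the homogeneous null holds. Assume that $\max_{i\le n}\beta_i\le C_0$ for a constant $C_0$ and that $\min_{i\le r}\lambda_i\ge1$.
\begin{itemize}
\item[(a)] $\Lambda\simeq\chi^2_\nu$ if and only if
\[
\sum_{i=1}^r\frac1{\lambda_i}=o(r^{1/2}).
\]
\item[(b)] If $\sum_{i=1}^r\lambda_i^{-1}=o(r)$, in particular if $\min_{i\le r}\lambda_i\to\infty$, then
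\[
\Lambda-\sum_{i=1}^r\gamma(\lambda_i)\simeq\chi^2_\nu
\qquad\text{and}\qquad
\Lambda-\sum_{i=1}^r\gamma(\widehat\lambda_i)\simeq\chi^2_\nu,
\]
where $\widehat\lambda_i$ is the expected degree of node $i$ fitted by maximum likelihood under the null.
\end{itemize}
\end{theorem}

In the fit, the free parameter of an isolated node is allowed to be $-\infty$. With this convention, the proof shows that the fit exists and is unique with probability tending to one. No lower bound is placed on the untested parameters, so the graph may contain both hubs and many isolated nodes.

The proof has three parts. We first replace $\Lambda$ by a sum of one-node statistics. We then write each of these as $(d_i-\lambda_i)^2/v_{ii}$ plus a remainder whose mean is close to $\gamma(\lambda_i)$. Lastly, we compare the resulting quadratic form with a Gaussian one. The first part is the following lemma. Let $\theta_i=e^{\beta_i}$, $S=\sum_{i=1}^n\theta_i$, $d_*=r^{-1}\sum_{i\le r}d_i$ and
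\[
W_i(s)=2\sup_{x>0}\Big\{s\log\frac{x}{\theta_i}-\sum_{j\ne i}\log\frac{1+x\theta_j}{1+\theta_i\theta_j}\Big\}.
\]
Thus $W_i(d_i)$ is the statistic for testing $\beta_i$ when all other parameters are known.

\begin{lemma}\label{le:decouple}
Assume $\max_i\beta_i\le C_0$ and $S\to\infty$. Let $T=\sum_{i\le r}W_i(d_i)$ under the specified null, and $T=\sum_{i\le r}W_i(d_i)-rW_1(d_*)$ under the homogeneous null. Then $\Lambda=T+O_p(1)$. If $r$ is bounded, then $\Lambda=T+o_p(1)$.
\end{lemma}

Theorem \ref{th:main}(b) and the expansion of $\gamma$ give the limit at the threshold.

\begin{corollary}\label{co:critical}
In the setting of Theorem \ref{th:main}, suppose that $r\to\infty$, $\min_{i\le r}\lambda_i\to\infty$ and $r^{-1/2}\sum_{i\le r}\lambda_i^{-1}\to\tau\in[0,\infty)$. Then $(\Lambda-\nu)/(2\nu)^{1/2}$ converges in distribution to $N(\tau/(6\sqrt2),1)$.
\end{corollary}

For example, let $r=n$ and let all edge probabilities equal $p_n$, with $1/(n-1)\le p_n\le1/2$. The uncorrected approximation is valid exactly when $n^{1/2}p_n\to\infty$. The corrected one is valid whenever $np_n\to\infty$.

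We now drop the upper bound on the parameters and allow any affine null. With $\ee_i$ the $i$th unit vector, let
\[
h_n=\max_{i<j}(\ee_i+\ee_j)^\top V^{-1}(\ee_i+\ee_j),\qquad b_n=\max_{i\ne j}v_{ij}^{-1},\qquad c_n=\min_{i\ne j}v_{ij}^{-1}.
\]

\begin{theorem}\label{th:affine}
Let $\Theta_0\subset\R^n$ be an affine subspace of codimension $\nu$ that contains $\bs\beta$. If $nh_n=o(\nu^{1/2})$, in particular if $b_n=o(\nu^{1/2})$, then the unrestricted and restricted MLEs exist with probability tending to one, and $\Lambda\simeq\chi^2_\nu$.
\end{theorem}

Taking $p_n=n^{-1/2}$ in the example shows that $o$ cannot be replaced by $O$ in either condition. Theorem \ref{th:affine} is a result for growing $\nu$, and the next theorem is its fixed dimensional counterpart.

\begin{theorem}\label{th:fixed}
Let $r$ be fixed and assume $b_n^2/c_n+b_n\log n=o(n)$. Then $\Lambda$ converges in distribution to $\chi^2_r$ under the specified null and to $\chi^2_{r-1}$ under the homogeneous null.
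\end{theorem}

\section{Wilks theorems for the Bradley--Terry model}\label{sec:bt}

Items $i$ and $j$ are compared $k_{ij}\ge0$ times, and the graph of compared pairs is connected. The number $a_{ij}$ of wins of $i$ over $j$ is $\mathrm{Binomial}(k_{ij},\mu(\beta_i-\beta_j))$, independently for $i<j$, and $a_{ji}=k_{ij}-a_{ij}$. With $d_i=\sum_{j\ne i}a_{ij}$,
\[
\ell(\bs\beta)=\sum_i\beta_id_i-\sum_{i<j}k_{ij}\log(e^{\beta_i}+e^{\beta_j}),\qquad \Theta=\{\bs\beta\in\R^n:\beta_1=0\}.
\]
In this model, put $v_{ij}=\var(a_{ij})$, $v_{ii}=\sum_{j\ne i}v_{ij}$ and $V=\sum_{i<j}v_{ij}(\ee_i-\ee_j)(\ee_i-\ee_j)^\top$. Let $V^{-1}$ be the inverse of $V$ on $\mathbf 1^\perp$, and set
\[
h_n=\max_{k_{ij}>0}(\ee_i-\ee_j)^\top V^{-1}(\ee_i-\ee_j),\qquad b_n=\max_{i\ne j}\frac1{\mu'(\beta_i-\beta_j)},\qquad N=\sum_{i<j}k_{ij}.
\]
Thus $h_n$ is the largest effective resistance between two compared items when the conductances are $v_{ij}$.

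\begin{theorem}\label{th:bt}
\begin{itemize}
\item[(a)] Let $\Theta_0\subset\Theta$ be an affine subspace of codimension $\nu$ that contains $\bs\beta$. If $nh_n=o(\nu^{1/2})$, then both MLEs exist with probability tending to one, and $\Lambda\simeq\chi^2_\nu$. When all $k_{ij}\ge1$, it suffices that $b_n=o(\nu^{1/2})$.
\item[(b)] Under the simple null $\bs\beta=\mathbf0$, if $h_n\log n\to0$ and $N=O(n^{3/2})$, then $\Lambda\simeq\chi^2_{n-1}$ fails.
\end{itemize}
\end{theorem}

Part (a) addresses a question of \cite{Y12} about designs with missing or very unequal numbers of comparisons. If $\sigma_n$ is the second smallest eigenvalue of the graph Laplacian with weights $k_{ij}$, then $h_n\le2b_n/\sigma_n$. Consider a well-connected design, with $\sigma_n\asymp N/n$ and $\sigma_n/\log n\to\infty$. By (a) and (b), the approximation under the simple null $\bs\beta=\mathbf0$ holds if and only if $N/n^{3/2}\to\infty$.

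Part (a) also allows widely spread strengths. Take $k_{ij}=1$ and $\beta_i=(i-1)L_n/(n-1)$, as in the simulations of \cite{Y12}, with $1\le L_n=o(n^{1/2})$. Split the items into $\lceil L_n\rceil$ consecutive groups of size $\asymp n/L_n$. Conductances within a group and between adjacent groups are bounded below. Passing from $\delta_i$ to $\delta_j$ through the group averages and applying the Cauchy--Schwarz inequality gives
\[
(\delta_i-\delta_j)^2\lesssim(L_n/n+L_n^3/n^2)\,\de^\top V\de\qquad\text{for all }\de\in\R^n.
\]
Hence $nh_n\lesssim L_n$, and (a) applies whenever $\nu\asymp n$. The earlier conditions require $L_n=O(\log n)$.

We next take $r$ fixed.

\begin{theorem}\label{th:btfixed}
Let $r\ge2$ be fixed, let $1\le k_{ij}\le K$ for a constant $K$, and assume $b_n=o(n^{1/2})$. Then $\Lambda$ converges in distribution to $\chi^2_{r-1}$ under the specified null $\beta_i=\beta_i^0$, $2\le i\le r$, and under the homogeneous null $\beta_1=\cdots=\beta_r$.
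\end{theorem}

The statistic does not depend on the choice of reference item, so the null $\beta_2=\cdots=\beta_r$ with $r\ge3$ has the limit $\chi^2_{r-2}$. For the specified null, the limit $\chi^2_{r-1}$ was stated under stronger conditions in \cite{Y12}. Later, \cite{Y25} concluded from an informal expansion and simulations that it fails, because the two MLEs of the untested parameters differ too much. The leading part of that difference is a common shift, caused by the constraint $\beta_1=0$. Our proof removes it by using the shift invariance of the likelihood.

\section{Numerical Results}\label{sec:num}

By Corollary \ref{co:critical}, the uncorrected upper-tail test of nominal level $0.05$ has limiting size $1-\Phi(1.645-\tau/(6\sqrt2))$, where $\Phi$ is the standard normal distribution function. The values below come from this formula and are not simulations.
\begin{center}
\begin{tabular}{lcccccc}
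\hline
$\tau$ & 0 & 1 & 2 & 5 & 10 & 20\\
Limiting size & 0.05 & 0.06 & 0.08 & 0.15 & 0.32 & 0.76\\
\hline
\end{tabular}
\end{center}
Testing $10^4$ nodes of expected degree $10$ corresponds to $\tau=10$. The corrected test has limiting size $0.05$ for every $\tau$.

\section{Proofs}\label{sec:proofs}

We first fix notation. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ do not depend on $n$ or on node indices. It suffices to prove each limit statement along subsequences on which $\nu$ is constant or tends to infinity, and we do so. By P\'olya's theorem, $T_n\simeq\chi^2_\nu$ is then equivalent to weak convergence of $(T_n-\nu)/(2\nu)^{1/2}$ to the standardized $\chi^2_\nu$ law or to $N(0,1)$, respectively. In particular, the relation is unaffected by adding $o_p(\nu^{1/2})$ to $T_n$.

Both models consist of independent Bernoulli variables $a_e$, one for each pair or each single comparison. Their means are $p_e=\mu(\zz_e^\top\bs\beta)$, where $\zz_e=\ee_i+\ee_j$ or $\zz_e=\ee_i-\ee_j$. Put $v_e=p_e(1-p_e)$, $\bar a_e=a_e-p_e$, $\bar d_i=d_i-\E d_i$ and $\bs\eta=(\bar d_i/v_{ii}^{1/2})_{i\le r}$. Direct differentiation gives
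\begin{equation}\label{eq:mu}
|\mu''|\le\mu',\qquad|\mu'''|\le\mu',\qquad e^{-|s|}\le\mu'(x+s)/\mu'(x)\le e^{|s|}.
\end{equation}
Suppose the $\xi_e$ are independent and each is either $\bar a_e$ or $N(0,v_e)$. Then $\E|\xi_e|^3\le v_e$ and $\E\xi_e^4\le v_e$, so for constants $\alpha_e$,
\begin{equation}\label{eq:fourth}
\E\Big(\sum_e\alpha_e\xi_e\Big)^4\le3\Big(\sum_ev_e\alpha_e^2\Big)^2+\sum_ev_e\alpha_e^4 .
\end{equation}
In the $\beta$-model, any functions $f_i$ satisfy
\begin{equation}\label{eq:two}
\var\Big\{\sum_if_i(d_i)\Big\}\le2\sum_i\var\{f_i(d_i)\}.
\end{equation}
To see this, expand in the orthonormal basis $\prod_{e\in J}\bar a_e/v_e^{1/2}$, indexed by sets $J$ of pairs. A nonempty $J$ occurs in $f_i(d_i)$ only if all its pairs contain $i$, and this holds for at most two nodes $i$.

The next lemma uses Lindeberg's replacement method, as applied to multilinear forms by \cite{Rotar} and \cite{MOO}.

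\begin{lemma}\label{le:quad}
Let $A=(A_{ef})$ be nonrandom and positive semidefinite. Suppose that $P=((v_ev_f)^{1/2}A_{ef})$ has rank at most $\nu$ and eigenvalues at most $2$, that $\max_eA_{ee}=O(1)$, and that $\sum_ev_eA_{ee}^2=o(\nu)$. Let $g_e\sim N(0,v_e)$ be independent. If $\mathbf g^\top A\mathbf g\simeq\chi^2_\nu$, then $\bar{\mathbf a}^\top A\bar{\mathbf a}\simeq\chi^2_\nu$.
\end{lemma}

\begin{proof}
In both forms, the diagonal part has mean $\tr P$ and variance at most $\sum_ev_eA_{ee}^2=o(\nu)$. We may therefore replace it by $\tr P$.

In the off-diagonal part, replace $\bar a_e$ by $g_e$ one index at a time. At step $e$, this part is affine in the variable being replaced. Its slope is $2s_e$, where $s_e=\sum_{f\ne e}A_{ef}\xi_f$ and each $\xi_f$ is $\bar a_f$ or $g_f$. The first two moments of $\bar a_e$ and $g_e$ agree. Hence, for a bounded test function with three bounded derivatives applied to the standardized form, the expectation changes in total by $O(\nu^{-3/2}\sum_ev_e\E|s_e|^3)$.

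Since $P^2\preceq2P$, we have $\sum_fv_fA_{ef}^2\le2A_{ee}$, and so $\sum_ev_e\E s_e^2\le4\nu$. By \eqref{eq:fourth} and $A_{ef}^2\le A_{ee}A_{ff}\lesssim A_{ee}$, we also have $\sum_ev_e\E s_e^4\lesssim\sum_ev_eA_{ee}^2=o(\nu)$. The Cauchy--Schwarz inequality gives $\sum_ev_e\E|s_e|^3=o(\nu)$, so the total change tends to zero.
\end{proof}

\subsection{Proof of Lemma \ref{le:decouple}}

Let $M=\max(1,e^{C_0})$ and $\kappa(x,y)=\log(1+xy)$. In this subsection we regard $\ell$ as a function of the exponentiated parameters $\xx\in[0,\infty)^n$, whose true value is $\bs\theta$. Thus we put
\[
\ell(\xx)=\sum_id_i\log x_i-\sum_{i<j}\kappa(x_i,x_j),\qquad
\ell_i(x)=d_i\log x-\sum_{j\ne i}\kappa(x,\theta_j).
\]
By continuity, allowing zero coordinates changes neither supremum in $\Lambda$. We have the identity
\begin{equation}\label{eq:split}
\ell(\xx)-\ell(\bs\theta)=\sum_i\{\ell_i(x_i)-\ell_i(\theta_i)\}-I(\xx),
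\end{equation}
where
\[
I(\xx)=\sum_{i<j}\{\kappa(x_i,x_j)-\kappa(x_i,\theta_j)-\kappa(\theta_i,x_j)+\kappa(\theta_i,\theta_j)\}.
\]
Step 1 bounds $I$. Step 2 studies the maximizer of the sum in \eqref{eq:split}. Step 3 shows that this point nearly maximizes $\ell$, and Step 4 treats bounded $r$.

\medskip\noindent\emph{Step 1.}
For $\xx\in[0,6M]^n$, let
\[
D(\xx)=1+\|\xx-\bs\theta\|_2+\sup_f\Big|\sum_j\{f(x_j)-f(\theta_j)\}\Big|,
\]
where the supremum is over $f\in C^2[0,6M]$ with $|f'|\le1$ and $|f''|\le1$. Then
\begin{equation}\label{eq:D}
|D(\xx)-D(\xx')|\le2\|\xx-\xx'\|_1,\qquad|\partial_iI(\xx)|\lesssim D(\xx),\qquad|I(\xx)|\lesssim D(\xx)^2.
\end{equation}
The first bound is immediate. For the others, put $g(y)=\sum_j\{\kappa(y,x_j)-\kappa(y,\theta_j)\}$. Every partial derivative of $\kappa$ is bounded on $[0,6M]^2$, so $|g'|+|g''|\lesssim D(\xx)$ on $[0,6M]$. The two bounds now follow from $\partial_iI(\xx)=g'(x_i)+O(1)$ and
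\[
2I(\xx)=\sum_i\{g(x_i)-g(\theta_i)\}+O(\|\xx-\bs\theta\|_2^2).
\]
In both formulas the error accounts for the terms with $j=i$.

\medskip\noindent\emph{Step 2.}
Let $m_i(x)=\sum_{j\ne i}x\theta_j/(1+x\theta_j)$, so that $m_i(\theta_i)=\lambda_i$ and $\theta_im_i'(\theta_i)=v_{ii}$. For large $n$, we have $m_i'\asymp S$ and $|m_i''|\lesssim S$ on $[0,2M]$. Hence, on $[0,m_i(2M)]$,
\begin{equation}\label{eq:inverse}
(m_i^{-1})'=O(S^{-1}),\qquad(m_i^{-1})''=O(S^{-2}).
\end{equation}
Moreover,
\begin{equation}\label{eq:orders}
p_{ij}\asymp v_{ij}\asymp\theta_i\theta_j,\qquad\lambda_i\asymp v_{ii}\asymp\theta_iS\lesssim S,\qquad\sum_i\lambda_i\le S^2.
\end{equation}
Let $E_n$ be the event that $d_i\le m_i(2M)$ for all $i$. Since $m_i(2M)-\lambda_i\gtrsim S$, Markov's inequality and \eqref{eq:fourth} give
\[
\PP(E_n^c)\lesssim S^{-4}\sum_i(\lambda_i^2+\lambda_i)\lesssim S^{-1}.
\]
We work on $E_n$ from now on.

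We treat the full model and the null model together. A \emph{block} is a set of nodes that share one free parameter. The blocks are singletons, except that $\{1,\dots,r\}$ is one block under the homogeneous null. Under the specified null, the nodes $1,\dots,r$ lie in no block. Let $d_i^\circ$ be the average degree in the block of $i$, and let $d_i^\circ=\lambda_i$ if $i$ lies in no block. The sum in \eqref{eq:split} is maximized over the model by the \emph{pilot}
\[
x_i=m_i^{-1}(d_i^\circ)\in[0,2M].
\]
Here we used that $\theta_i$ and $m_i$ do not vary within a block.

We claim that $D(\xx)=O_p(1)$ for the pilot. By Jensen's inequality and \eqref{eq:orders},
\[
S^{-2}\sum_i(d_i^\circ-\lambda_i)^2\le S^{-2}\sum_i\bar d_i^{\,2}=O_p(1).
\]
So \eqref{eq:inverse} gives $\|\xx-\bs\theta\|_2=O_p(1)$ and, uniformly in $f$,
\[
\sum_i\{f(x_i)-f(\theta_i)\}=\sum_if'(\theta_i)\frac{\theta_i(d_i^\circ-\lambda_i)}{v_{ii}}+O_p(1)=\sum_{i\in J}f'(\theta_i)\zeta_i+O_p(1).
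\]
Here $J$ is the union of the blocks and $\zeta_i=\theta_i\bar d_i/v_{ii}$. Writing $f'(\theta_i)=f'(0)+\int_0^{\theta_i}f''$, we get
\[
\sup_f\Big|\sum_{i\in J}f'(\theta_i)\zeta_i\Big|\le\Big|\sum_{i\in J}\zeta_i\Big|+\int_0^M\Big|\sum_{i\in J:\,\theta_i>s}\zeta_i\Big|\,ds .
\]
By \eqref{eq:two}, each sum on the right has second moment at most $2\sum_i\theta_i^2/v_{ii}\lesssim1$. The right side therefore has bounded expectation, which proves the claim.

\medskip\noindent\emph{Step 3.}
Write $D=D(\xx)$ and assume $D\le S^{1/2}$, which holds with probability tending to one. Then $S_x:=\sum_ix_i=S+O(D)\asymp S$.

If the pilot vanishes on a block, all degrees in that block are zero. Then $\ell$ is nonincreasing in the parameter of the block, and zero is optimal. It remains to maximize the concave function
\[
\Psi(\de)=\ell(x_1e^{\delta_1},\dots,x_ne^{\delta_n})-\ell(\xx)
\]
over the space $U$ of vectors that are constant on each block with a positive pilot and zero elsewhere. We have $\partial_i\Psi(\mathbf0)=d_i-d_i^\circ-x_i\partial_iI(\xx)$. By \eqref{eq:D}, every block $B$ therefore satisfies
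\begin{equation}\label{eq:score}
\Big|\sum_{i\in B}\partial_i\Psi(\mathbf0)\Big|\lesssim D\sum_{i\in B}x_i .
\end{equation}

Let $\de$ maximize $\Psi$ on $U\cap[-1,1]^n$, and put $\omega=\sum_ix_i|\delta_i|$. Throughout this box, the variance of the edge $\{i,j\}$ is of order $x_ix_j$. Minus the second derivative of $\Psi$ in the direction $\de$ is thus at least a constant times
\[
\sum_{i<j}x_ix_j(\delta_i+\delta_j)^2=\sum_ix_i(S_x-2x_i)\delta_i^2+\Big(\sum_ix_i\delta_i\Big)^2\gtrsim S_x\sum_ix_i\delta_i^2\ge\omega^2.
\]
With \eqref{eq:score}, this gives $0\le\Psi(\de)\le CD\omega-c\omega^2$ for constants $C,c>0$. Hence
\begin{equation}\label{eq:gain}
\omega\lesssim D,\qquad0\le\Psi(\de)\lesssim D^2.
\end{equation}

We next show that the box constraint is inactive. By the mean value theorem,
\[
\partial_i\Psi(\de)=\partial_i\Psi(\mathbf0)-\sum_{j\ne i}w_{ij}(\delta_i+\delta_j),\qquad w_{ij}\asymp x_ix_j.
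\]
Suppose that $\de$ has the value $\delta_B\ne0$ on a block $B$. Moving $\delta_B$ towards zero is feasible, so
\[
0\le\mathrm{sign}(\delta_B)\sum_{i\in B}\partial_i\Psi(\de)\le(CD+C\omega-cS|\delta_B|)\sum_{i\in B}x_i .
\]
Thus $\|\de\|_\infty\lesssim D/S\to0$. By concavity, $\de$ maximizes $\Psi$ on all of $U$, and $\widehat x_i=x_ie^{\delta_i}$ maximizes $\ell$ over the model. This maximizer is unique by the curvature bound and the monotonicity in the zero blocks. Since $\|\widehat\xx-\xx\|_1\lesssim\omega$, we obtain
\begin{equation}\label{eq:fit}
\ell(\widehat\xx)-\ell(\xx)=O_p(1),\qquad D(\widehat\xx)=O_p(1),\qquad\|\widehat\xx-\xx\|_\infty=O_p(S^{-1}).
\end{equation}

Use the superscript $1$ for the full model and $0$ for the null model. The pilots $\xx^1$ and $\xx^0$ agree in the coordinates $i>r$, and $T=2\sum_{i\le r}\{\ell_i(x_i^1)-\ell_i(x_i^0)\}$. Now \eqref{eq:split}, \eqref{eq:D} and \eqref{eq:fit} give $\Lambda=T+O_p(1)$.

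\medskip\noindent\emph{Step 4.}
Let $r$ be bounded. Form $\mathbf y^0$ from $\widehat\xx^1$ by replacing its first $r$ coordinates with those of $\xx^0$. Form $\mathbf y^1$ from $\widehat\xx^0$ by replacing its first $r$ coordinates with those of $\xx^1$. Since $\mathbf y^0$ satisfies the null,
\[
\ell(\mathbf y^1)-\ell(\widehat\xx^0)\le\Lambda/2\le\ell(\widehat\xx^1)-\ell(\mathbf y^0).
\]
The pilots maximize $\sum_{i\le r}\ell_i$ over their models. So \eqref{eq:split} yields
\[
I(\widehat\xx^0)-I(\mathbf y^1)\le(\Lambda-T)/2\le I(\mathbf y^0)-I(\widehat\xx^1).
\]
By \eqref{eq:inverse}, \eqref{eq:orders} and \eqref{eq:fit}, the first $r$ coordinates of all these vectors are within $O_p(S^{-1/2})$ of the true values. By \eqref{eq:D} and \eqref{eq:fit}, $\partial_iI=O_p(1)$ uniformly on the two segments that join the vectors being compared. Both bounds are therefore $O_p(S^{-1/2})$. \qed

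\subsection{Proofs for Theorem \ref{th:main}}

For $s\ge0$, let
\[
R_\lambda(s)=2\{s\log(s/\lambda)-s+\lambda\}-(s-\lambda)^2/\lambda .
\]
Then $\gamma(\lambda)=\E R_\lambda(Y)$ for $Y\sim\mathrm{Poisson}(\lambda)$. By Rosenthal's inequality, a sum $X$ of independent Bernoulli variables with $\E X=\lambda\ge1$ satisfies $\E|X-\lambda|^k\lesssim\lambda^{k/2}$ for $2\le k\le6$.

\begin{lemma}\label{le:poisson}
(i) For all $\lambda>0$, $|\gamma'(\lambda)|\le2/\lambda$. On $[1,\infty)$, $\gamma(\lambda)=1/(6\lambda)+O(\lambda^{-2})$ and $\gamma(\lambda)\asymp1/\lambda$.

(ii) If $X$ is a sum of independent $\mathrm{Bernoulli}(p_j)$ variables and $\E X=\lambda\ge1$, then
\[
\E R_\lambda(X)^2\lesssim\lambda^{-1},\qquad|\E R_\lambda(X)-\gamma(\lambda)|\lesssim\lambda^{-2}\sum_jp_j^2 .
\]
\end{lemma}

\begin{proof}
Write $\nabla f(k)=f(k+1)-f(k)$. We use the Poisson identities $\frac{d}{d\lambda}\E f(Y)=\E\nabla f(Y)$ and $\E(Y+1)^{-1}=(1-e^{-\lambda})/\lambda$. Uniformly in $z=s/\lambda-1\ge-1$,
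\begin{equation}\label{eq:R}
R_\lambda(s)=O(\lambda|z|^3),\qquad R_\lambda(s)=\lambda\{-z^3/3+z^4/6-z^5/10+O(z^6)\}.
\end{equation}

(i) We have
\[
\gamma'(\lambda)/2=\E\log\{(Y+1)/\lambda\}+\E\{Y\log(1+1/Y)-1\},
\]
where the product is zero at $Y=0$. Jensen's inequality, applied to $Y+1$ and to its reciprocal, puts the first term in $[0,1/\lambda]$. The second lies in $[-1/\lambda,0]$, because $Y/(Y+1)\le Y\log(1+1/Y)\le1$.

The central moments of $Y$ of orders $3$ to $6$ are $\lambda$, $3\lambda^2+\lambda$, $10\lambda^2+\lambda$ and $O(\lambda^3)$. So \eqref{eq:R} gives the expansion of $\gamma$. By continuity, it remains to show that $\gamma>0$ on $[1,\infty)$.

The digamma function $\psi$ satisfies $\log x\ge\psi(x)+1/(2x)$. Also $\E\psi(Y+1)=\log\lambda+E_1(\lambda)$, where $E_1(\lambda)=\int_\lambda^\infty t^{-1}e^{-t}dt$. Indeed, the two sides have the same derivative, and their difference vanishes at infinity. Jensen's inequality gives $E_1(\lambda)>e^{-\lambda}/(\lambda+1)$. Hence, for $\lambda\ge1$,
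\[
\gamma(\lambda)=2\lambda\,\E\log\frac{Y+1}\lambda-1\ge2\lambda E_1(\lambda)-e^{-\lambda}>e^{-\lambda}\,\frac{\lambda-1}{\lambda+1}\ge0 .
\]

(ii) The first bound follows from \eqref{eq:R}. For the second, let $X_t$, $0\le t\le1$, be a sum of independent $\mathrm{Bernoulli}(tp_j)$ variables and an independent $\mathrm{Poisson}((1-t)\lambda)$ variable. Let $X_{t,j}$ omit the $j$th Bernoulli term. Then
\[
\frac d{dt}\E R_\lambda(X_t)=\sum_jp_j\E\{\nabla R_\lambda(X_{t,j})-\nabla R_\lambda(X_t)\}=-t\sum_jp_j^2\,\E\nabla^2R_\lambda(X_{t,j}).
\]
It suffices to show that $\E\nabla^2R_\lambda(X_{t,j})=O(\lambda^{-2})$. For integers $k\ge0$,
\[
\nabla^2R_\lambda(k)=\frac2{k+1}-\frac2\lambda+O\Big(\frac1{(k+1)(k+2)}\Big).
\]
This is bounded, which settles the case $\lambda\le2$. For $\lambda>2$, the variable $X'=X_{t,j}$ has mean $\lambda'\in[\lambda-1,\lambda]$, and $\E y^{X'}\le e^{-\lambda'(1-y)}$ for $0\le y\le1$. Integrate this inequality against $dy$ and $(1-y)\,dy$, and use Jensen's inequality for the lower bound. The result is
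\[
\frac1{\lambda'+1}\le\E\frac1{X'+1}\le\frac1{\lambda'},\qquad\E\frac1{(X'+1)(X'+2)}\le\frac1{\lambda'^2},
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Put $\varepsilon_n=r^{-1}\sum_{i\le r}\lambda_i^{-1}\le1$ and $\Delta_n=\sum_{i\le r}\gamma(\lambda_i)$. Lemma \ref{le:poisson}(i) and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:eps}
\Delta_n\asymp r\varepsilon_n,\qquad S^2\ge\sum_{i\le r}\lambda_i\ge r/\varepsilon_n,\qquad r/S\le(r\varepsilon_n)^{1/2}.
\end{equation}
In Steps 1 and 2 we assume that
\begin{equation}\label{eq:standing}
S\to\infty\quad\text{and, under the homogeneous null,}\quad r\lambda_1\to\infty.
\end{equation}

\medskip\noindent\emph{Step 1: expansion of $\Lambda$.}
Let $0<s\le m_i(2M)$ and $x=m_i^{-1}(s)$. Then $W_i(\lambda_i)=0$, $W_i'(s)=2\log(x/\theta_i)$ and $W_i''(s)=2/\{xm_i'(x)\}$. Consequently
\[
\rho_i(s):=\frac{W_i''(s)}2-\frac1s=\frac{\sum_{j\ne i}\theta_j^2(1+x\theta_j)^{-2}}{\sum_{j\ne i}\theta_j(1+x\theta_j)^{-2}\ \sum_{j\ne i}\theta_j(1+x\theta_j)^{-1}} .
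\]
The three sums and their first two derivatives in $x$ are $O(S)$, and both sums in the denominator are of order $S$. By \eqref{eq:inverse}, $\rho_i'=O(S^{-2})$ and $\rho_i''=O(S^{-3})$. Also $\rho_i(\lambda_i)=1/v_{ii}-1/\lambda_i$. Integrating twice from $\lambda_i$, we obtain on $[0,m_i(2M)]$
\begin{equation}\label{eq:W}
W_i(s)=\frac{(s-\lambda_i)^2}{v_{ii}}+R_{\lambda_i}(s)+\alpha_i(s-\lambda_i)^3+O\Big(\frac{(s-\lambda_i)^4}{S^3}\Big),
\end{equation}
with nonrandom $\alpha_i=O(S^{-2})$.

On $E_n$ we may take $s=d_i$. For $i\le r$ we have $1\le\lambda_i\lesssim S$ and $|\E\bar d_i^{\,3}|\le\lambda_i$. Hence each of
\[
|\E\,\alpha_i\bar d_i^{\,3}|,\qquad\var(\alpha_i\bar d_i^{\,3}),\qquad S^{-3}\E\bar d_i^{\,4},\qquad|\E R_{\lambda_i}(d_i)-\gamma(\lambda_i)|
\]
is $O(1/S)$. For the last one, use Lemma \ref{le:poisson}(ii) and $\max_jp_{ij}\lesssim\lambda_i/S$. By \eqref{eq:two}, the cubic and quartic terms sum to $O_p(r/S+(r/S)^{1/2})$. Put
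\[
Z_n=\sum_{i\le r}\{R_{\lambda_i}(d_i)-\E R_{\lambda_i}(d_i)\}.
\]
Then $\E Z_n^2\lesssim r\varepsilon_n$ by \eqref{eq:two} and Lemma \ref{le:poisson}(ii).

Under the homogeneous null, $d_*-\lambda_1=O_p((\lambda_1/r)^{1/2})$. So \eqref{eq:R} and \eqref{eq:W} give
\[
rW_1(d_*)=(\mathbf1^\top\bs\eta)^2/r+O_p((r\lambda_1)^{-1/2}).
\]
Let $\Pi=I_r$ under the specified null and $\Pi=I_r-\mathbf1\mathbf1^\top/r$ under the homogeneous null. Lemma \ref{le:decouple} gives $\Lambda=T+o_p(r^{1/2})$, whether $r$ is constant or diverges. Therefore
\begin{equation}\label{eq:master}
\Lambda=\|\Pi\bs\eta\|_2^2+\Delta_n+Z_n+O_p(r/S)+o_p(r^{1/2}).
\end{equation}

\medskip\noindent\emph{Step 2: the quadratic term.}
Let $\Sigma$ be the covariance matrix of $\bs\eta$. It has unit diagonal, and $\Sigma\preceq2I_r$ by \eqref{eq:two}. By \eqref{eq:orders}, its off-diagonal entries are $O(1/S)$. Since $\tr(\Sigma-I_r)=0$ and $I_r-\Pi$ is a projection of rank at most one,
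\begin{equation}\label{eq:Sigma}
\big|\E\|\Pi\bs\eta\|_2^2-\nu\big|=|\tr\{\Pi(\Sigma-I_r)\}|\le\|\Sigma-I_r\|_F\lesssim r/S,
\end{equation}
where $\|\cdot\|_F$ is the Frobenius norm. By \eqref{eq:fourth} and \eqref{eq:two}, $\var(\|\bs\eta\|_2^2)\lesssim r$ and $\E(\mathbf1^\top\bs\eta)^4\lesssim r^2$. Hence
\begin{equation}\label{eq:varQ}
\var(\|\Pi\bs\eta\|_2^2)\lesssim r .
\end{equation}

\medskip\noindent\emph{Step 3: proof of (b).}
Suppose $\varepsilon_n\to0$. Then \eqref{eq:standing} holds, $r/S=o(r^{1/2})$ and $Z_n=o_p(r^{1/2})$. Write $\|\Pi\bs\eta\|_2^2=\bar{\mathbf a}^\top A\bar{\mathbf a}$. We have
\[
A_{ee}\le\sum_{i\in e,\,i\le r}v_{ii}^{-1}\lesssim1,\qquad\sum_ev_eA_{ee}^2\le2\sum_{i\le r}v_{ii}^{-1}=o(r).
\]
The matrix $P$ of Lemma \ref{le:quad} has the same nonzero eigenvalues as $\Pi\Sigma\Pi$. So $\mathbf g^\top A\mathbf g$ has the law of
\[
\bs\xi^\top\Pi\bs\xi+\bs\xi^\top\Pi(\Sigma-I_r)\Pi\bs\xi,\qquad\bs\xi\sim N(\mathbf0,I_r).
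\]
The first term is $\chi^2_\nu$. By \eqref{eq:Sigma}, the second has mean and standard deviation $O(r/S)$. Lemma \ref{le:quad} and \eqref{eq:master} now give $\Lambda-\Delta_n\simeq\chi^2_\nu$.

By Lemma \ref{le:poisson}(i), $|\gamma(\widehat\lambda_i)-\gamma(\lambda_i)|\le2|\log(\widehat\lambda_i/\lambda_i)|$. Under the specified null, $\widehat\lambda_i-\lambda_i=\theta_i\partial_iI(\widehat\xx^0)$ for $i\le r$. So \eqref{eq:D} and \eqref{eq:fit} give $\max_{i\le r}|\widehat\lambda_i/\lambda_i-1|=O_p(1/S)$. Under the homogeneous null, the likelihood equation gives $\widehat\lambda_i=d_*=\lambda_1\{1+O_p((r\lambda_1)^{-1/2})\}$. In both cases,
\[
\sum_{i\le r}\gamma(\widehat\lambda_i)-\Delta_n=O_p((r\varepsilon_n)^{1/2})=o_p(r^{1/2}),
\]
which proves (b).

\medskip\noindent\emph{Step 4: proof of (a).}
By \eqref{eq:eps}, the condition in (a) is equivalent to $\Delta_n=o(r^{1/2})$. Its sufficiency follows from (b).

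Conversely, suppose that $\Lambda\simeq\chi^2_\nu$. Then the largest atom of the law of $\Lambda$ tends to zero. The graph is empty with probability at least $e^{-S^2/2}$, so $S\to\infty$. Under the homogeneous null, $\Lambda=0$ when $d_1=\cdots=d_r=0$. This event has probability at least $e^{-Cr\lambda_1}$ for a constant $C$, so $r\lambda_1\to\infty$. Thus \eqref{eq:standing} holds, and Steps 1 and 2 apply. Put
\[
X_n=r^{-1/2}(\|\Pi\bs\eta\|_2^2-\nu+Z_n).
\]
By \eqref{eq:eps}, \eqref{eq:Sigma} and \eqref{eq:varQ}, $\E X_n^2=O(1)$. Since $\Lambda-\nu=O_p(r^{1/2})$, expansion \eqref{eq:master} forces $\Delta_n=O(r^{1/2})$, that is, $\varepsilon_n=O(r^{-1/2})$. It follows that $r/S=o(r^{1/2})$: use \eqref{eq:eps} if $r\to\infty$, and $S\to\infty$ if $r$ is constant. Hence $\E X_n\to0$ and
\[
r^{-1/2}(\Lambda-\nu)=X_n+r^{-1/2}\Delta_n+o_p(1).
\]
The left side converges weakly to a law with mean zero. The sequence $X_n+r^{-1/2}\Delta_n$ has the same limit and bounded second moments, so its mean tends to zero. Therefore $\Delta_n=o(r^{1/2})$.
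\end{proof}

\subsection{Proofs for Theorems \ref{th:affine} and \ref{th:bt}}\label{sec:pfaffine}

We return to the parameter $\bs\beta$ and put $F(\de)=\ell(\bs\beta+\de)-\ell(\bs\beta)$. Let $\mathcal E=\R^n$ in the $\beta$-model. In the Bradley--Terry model, $F$ is invariant under common shifts, so we may let $\de$ range over $\mathcal E=\mathbf1^\perp$. For $\de\in\mathcal E$, we have $\sum_{i<j}(\delta_i\pm\delta_j)^2\ge(n-2)\|\de\|_2^2$, with the sign of the model. Thus, in the $\beta$-model and whenever all $k_{ij}\ge1$,
\begin{equation}\label{eq:eig}
\|V^{-1}\|_{\rm op}\le\frac{b_n}{n-2},\qquad h_n\le\frac{2b_n}{n-2}.
\end{equation}
For a subspace $U\subset\mathcal E$ with basis matrix $\mathsf B$, let $G_U=\mathsf B(\mathsf B^\top V\mathsf B)^{-1}\mathsf B^\top$, with $G_{\{0\}}=0$. Define the Newton step and the score statistic by
\[
\uu=G_U\sum_e\bar a_e\zz_e,\qquad t_e=\zz_e^\top\uu,\qquad Q_U=\sum_ev_et_e^2=\sum_e\bar a_et_e .
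\]
The upper bound in the next proof uses the classical duality between maximum likelihood and minimum relative entropy.

\begin{lemma}\label{le:dual}
Suppose $h_n\log n\to0$. With probability tending to one, $\max_e|t_e|\le1/2$ and $F$ attains its supremum on $U$. Moreover,
\[
\sup_UF-F(\uu)=O_p(nh_n),\qquad2\sup_UF=Q_U+O_p\big(nh_n+(nh_n)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Write $h=h_n$, which we may assume is at most $1$. Let $H_{ef}=\zz_e^\top G_U\zz_f$, so that $t_e=\sum_fH_{ef}\bar a_f$. The matrix $P_U=((v_ev_f)^{1/2}H_{ef})$ is an orthogonal projection of rank $\dim U$, and $0\preceq G_U\preceq V^{-1}$. Hence
\begin{equation}\label{eq:H}
|H_{ef}|\le h,\qquad\E t_e^2=\sum_fv_fH_{ef}^2=H_{ee},\qquad\sum_ev_eH_{ee}\le n .
\end{equation}
By \eqref{eq:fourth}, $\E t_e^4\le4hH_{ee}$, and so
\begin{equation}\label{eq:t4}
\E\sum_ev_et_e^4\le4nh .
\end{equation}
Bernstein's inequality gives $\PP(|t_e|>1/2)\le2\exp\{-1/(10h)\}$. There are fewer than $n^2$ distinct vectors $\zz_e$, so we may assume that $\max_e|t_e|\le1/2$.

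Put $q_e=p_e+v_et_e\in(0,1)$. The definition of $\uu$ gives $\sum_e(a_e-q_e)\zz_e^\top\de=0$ for all $\de\in U$. Therefore, with $s_e=\zz_e^\top\de$,
\[
F(\de)=\sum_e\big[q_es_e-\log\{1-p_e+p_e\exp(s_e)\}\big],\qquad\de\in U .
\]
Each summand is bounded above and tends to $-\infty$ as $|s_e|\to\infty$. Since the $\zz_e$ span $\mathcal E$, the supremum is attained. The maximum of a summand over $s_e\in\R$ is $K_e(t_e)$, where $K_e(t)$ is the Kullback--Leibler divergence of $\mathrm{Bernoulli}(p_e+v_et)$ from $\mathrm{Bernoulli}(p_e)$.

Let $w_e=v_e(1-2p_e)$. We have $K_e(0)=K_e'(0)=0$ and, for $|t|\le1/2$,
\[
K_e''(t)=\frac{v_e}{\{1+(1-p_e)t\}(1-p_et)}=v_e-w_et+O(v_et^2).
\]
By \eqref{eq:mu}, on the same range,
\[
\log\{1-p_e+p_e\exp(t)\}=p_et+v_et^2/2+w_et^3/6+O(v_et^4).
\]
Consequently, both ends of the inequality $F(\uu)\le\sup_UF\le\sum_eK_e(t_e)$ equal
\[
\frac12Q_U-\frac16\Xi+O\Big(\sum_ev_et_e^4\Big),\qquad\text{where }\Xi=\sum_ew_et_e^3 .
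\]
By \eqref{eq:t4}, it remains to show that $\Xi=O_p(nh+(nh)^{1/2})$.

First, $|\E\Xi|\le\sum_{e,f}v_ev_f|H_{ef}|^3\le nh$. Next, the Efron--Stein inequality gives $\var(\Xi)\le\sum_fv_f\E\Xi_f^2$, where $\Xi_f$ is the change in $\Xi$ when $a_f$ is flipped. The flip changes $t_e$ by $\pm H_{ef}$, with the same sign for all $e$. Hence
\[
|\Xi_f|\le3\Big|\sum_ew_et_e^2H_{ef}\Big|+3\sum_ev_e|t_e|H_{ef}^2+hH_{ff}.
\]
We bound the contributions of the three terms. Since $P_U$ is a contraction,
\[
\sum_fv_f\Big(\sum_ew_et_e^2H_{ef}\Big)^2\le\sum_ev_et_e^4 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:H},
\[
\sum_fv_f\E\Big(\sum_ev_e|t_e|H_{ef}^2\Big)^2\le\sum_fv_fH_{ff}\sum_ev_eH_{ef}^2\E t_e^2\le nh^2 .
\]
Finally, $\sum_fv_fh^2H_{ff}^2\le nh^3$. Thus $\var(\Xi)\lesssim nh$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:affine} and \ref{th:bt}(a)]
Let $U\subset\mathcal E$ be the subspace that corresponds to $\Theta_0-\bs\beta$. Since $\nu\le n$, the hypothesis implies $h_n\log n\to0$. Lemma \ref{le:dual}, applied to $\mathcal E$ and to $U$, gives the existence of both MLEs and
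\[
\Lambda=Q_{\mathcal E}-Q_U+o_p(\nu^{1/2}).
\]
Here $Q_{\mathcal E}-Q_U=\bar{\mathbf a}^\top A\bar{\mathbf a}$ with $A_{ef}=\zz_e^\top(V^{-1}-G_U)\zz_f$. The associated matrix $P=P_{\mathcal E}-P_U$ is an orthogonal projection of rank $\nu$, so $\mathbf g^\top A\mathbf g$ is exactly $\chi^2_\nu$. Also $A_{ee}\le h_n$ and $\sum_ev_eA_{ee}^2\le h_n\nu$. Lemma \ref{le:quad} gives $\Lambda\simeq\chi^2_\nu$. The statements about $b_n$ follow from \eqref{eq:eig}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bt}(b)]
Take $U=\mathcal E$ in Lemma \ref{le:dual}. Here $v_e=1/4$, and $Q=Q_{\mathcal E}\simeq\chi^2_{n-1}$ by Lemma \ref{le:quad}, as above. There is a constant $c>0$ such that $2\log\cosh(t/2)\le t^2/4-ct^4$ for $|t|\le1/2$. So, with probability tending to one,
\[
\Lambda\ge2F(\uu)=\sum_e\{t_e^2/2-2\log\cosh(t_e/2)\}\ge Q+c\sum_et_e^4\ge Q+16cQ^2/N .
\]
Since $Q/n\to1$ in probability and $N=O(n^{3/2})$, the last term exceeds a positive constant times $n^{1/2}$ with probability tending to one. Hence $\limsup_n\PP(\Lambda\le n-1)<1/2$, whereas $\PP(\chi^2_{n-1}\le n-1)\to1/2$.
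\end{proof}

\subsection{Proofs for Theorems \ref{th:fixed} and \ref{th:btfixed}}\label{sec:pffixed}

We prove the two theorems together. The upper sign in $\pm$ or $\mp$ refers to the $\beta$-model. In the Bradley--Terry model, set $c_n=4/K$ for this proof. In both models we then have
\begin{equation}\label{eq:fixedcond}
b_n^{-1}\le v_{ij}\le c_n^{-1}\ \ (i\ne j),\qquad b_n^2/(nc_n)\to0,\qquad b_n\log n/n\to0 .
\end{equation}
Each supremum in $\Lambda$ corresponds to a supremum of $F$ over $U=\mathcal Y\times\R^{n-r}$. The full model has $\mathcal Y=\R^r$, and the specified null of the $\beta$-model has $\mathcal Y=\{\mathbf0\}$. The other three nulls have $\mathcal Y=\mathrm{span}(\mathbf1)$. For the specified null of the Bradley--Terry model, this follows from shift invariance. Blocks are defined from $U$ as in the proof of Lemma \ref{le:decouple}.

Let $\uu$ be the Newton step for $U\cap\mathcal E$. Its covariance matrix is $G_{U\cap\mathcal E}$, whose norm is at most $b_n/(n-2)$. Bernstein's inequality and \eqref{eq:fixedcond} give
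\begin{equation}\label{eq:unif}
\|\uu\|_\infty=o_p(1),\qquad\max_i|\bar d_i|/v_{ii}=o_p(1).
\end{equation}

\medskip\noindent\emph{Step 1: location of the maximizer.}
Let $\de$ maximize $F$ on $U\cap[-1,1]^n$. This set contains $\uu$ with probability tending to one. On it, the negative Hessian of $F$ dominates $e^{-2}V$, by \eqref{eq:mu}. Optimality of $\de$ and Lemma \ref{le:dual} yield
\[
(\de-\uu)^\top V(\de-\uu)\lesssim F(\de)-F(\uu)=O_p(b_n).
\]
For a block $B$, the derivative $\sum_{i\in B}\partial_iF(\de)$ is zero if $|\delta_B|<1$, nonnegative if $\delta_B=1$, and nonpositive if $\delta_B=-1$.

In the Bradley--Terry model, now subtract from $\de$ the average of its coordinates, which lies in $[-1,1]$. This changes neither $F$, nor its gradient, nor any $\zz_e^\top\de$. In both models we then have $\de\in\mathcal E$, $|\zz_e^\top\de|\le2$, and $\delta_B\sum_{i\in B}\partial_iF(\de)\ge0$ for every block.

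By \eqref{eq:eig}, $\|\de-\uu\|_2^2=O_p(b_n^2/n)=o_p(c_n)$. Hence, uniformly in $i$,
\begin{equation}\label{eq:close}
\sum_{j\ne i}v_{ij}(\delta_j-u_j)^2=o_p(1),\qquad\sum_{j\ne i}v_{ij}|\delta_j-u_j|=o_p(v_{ii}^{1/2}).
\end{equation}
By \eqref{eq:mu}, $\partial_iF(\de)=\bar d_i-\sum_{j\ne i}w_{ij}(\delta_i\pm\delta_j)$ with $w_{ij}\asymp v_{ij}$. The sign condition on the block derivative therefore gives
\[
|\delta_B|\sum_{i\in B}v_{ii}\lesssim\sum_{i\in B}\Big(|\bar d_i|+\sum_{j\ne i}v_{ij}|\delta_j|\Big).
\]
By \eqref{eq:unif} and \eqref{eq:close}, $\|\de\|_\infty=o_p(1)$. So, with probability tending to one, $\de$ is an interior maximizer on the box, and by concavity it maximizes $F$ on $U$.

\medskip\noindent\emph{Step 2: the likelihood with the untested coordinates held fixed.}
For $\mathbf y\in\R^r$, define
\[
F_{\de}(\mathbf y)=F(y_1v_{11}^{-1/2},\dots,y_rv_{rr}^{-1/2},\delta_{r+1},\dots,\delta_n).
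\]
By \eqref{eq:mu}, for $i\le r$,
\[
v_{ii}^{1/2}\partial_iF_{\de}(\mathbf0)=\bar d_i\mp\sum_{j>r}v_{ij}\delta_j+O\Big(\sum_{j>r}v_{ij}\delta_j^2\Big).
\]
The covariance bound for $\uu$, together with \eqref{eq:fixedcond} and $v_{ii}\le n/c_n$, gives
\[
\E\Big(\sum_{j>r}v_{ij}u_j\Big)^2\lesssim\frac{b_nv_{ii}}{nc_n}=o(v_{ii}),\qquad\E\sum_{j>r}v_{ij}u_j^2\lesssim\frac{b_nv_{ii}}n=o(v_{ii}^{1/2}).
\]
With \eqref{eq:close}, this shows that $\partial_iF_{\de}(\mathbf0)=\eta_i+o_p(1)$.

Next, $v_{ii}\to\infty$, and $v_{ij}/(v_{ii}v_{jj})^{1/2}\le b_n/\{(n-1)c_n\}\to0$ for $i\ne j$. By Lindeberg's theorem, $\bs\eta$ converges in distribution to $N(\mathbf0,I_r)$. By the same two facts, \eqref{eq:mu} and $\|\de\|_\infty=o_p(1)$, the Hessian of $F_{\de}$ is $-I_r+o_p(1)$ uniformly on bounded sets. Thus, uniformly on bounded sets,
\[
F_{\de}(\mathbf y)-F_{\de}(\mathbf0)=\bs\eta^\top\mathbf y-\|\mathbf y\|_2^2/2+o_p(1).
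\]
Since $F_{\de}$ is concave and $\bs\eta=O_p(1)$, its maximizer over any subspace is $O_p(1)$. Let $\mathcal Y_0\subset\R^r$ be the null subspace in the rescaled coordinates, and let $\Pi$ be the orthogonal projection onto $\mathcal Y_0^\perp$. It follows that
\[
\Lambda(\de):=2\Big\{\sup_{\R^r}F_{\de}-\sup_{\mathcal Y_0}F_{\de}\Big\}=\|\Pi\bs\eta\|_2^2+o_p(1).
\]

\medskip\noindent\emph{Step 3: conclusion.}
Let $\de^1$ and $\de^0$ be the maximizers from Step 1 for the full and null models. Holding the untested coordinates at those of $\de^1$ preserves the full supremum and can only lower the null supremum. Holding them at those of $\de^0$ does the reverse. Hence
\[
\Lambda(\de^0)\le\Lambda\le\Lambda(\de^1),
\]
and so $\Lambda=\|\Pi\bs\eta\|_2^2+o_p(1)$. The projection $\Pi$ is nonrandom and has rank $\nu$. Every subsequence has a further subsequence along which $\Pi$ converges, and along it the limit law of $\Lambda$ is $\chi^2_\nu$. This proves both theorems. \qed

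\begin{thebibliography}{99}

\bibitem[Bradley and Terry(1952)]{BT}
Bradley, R. A. and Terry, M. E. (1952). Rank analysis of incomplete block designs: I. The method of paired comparisons. \emph{Biometrika} 39, 324--345.

\bibitem[Chardon et~al.(2026)]{CPZ}
Chardon, H., Pathak, R. and Zhivotovskiy, N. (2026). Beyond modern asymptotics for log-likelihood ratios in logistic regression. arXiv:2608.02507.

\bibitem[Chatterjee et~al.(2011)]{CDS}
Chatterjee, S., Diaconis, P. and Sly, A. (2011). Random graphs with a given degree sequence. \emph{Ann. Appl. Probab.} 21, 1400--1435.

\bibitem[Feng et~al.(2026)]{FJTY}
Feng, Q., Jin, J., Tian, Y. and Yan, T. (2026). Subgraph counting estimation for the $\beta$-model in sparse networks. arXiv:2607.05273.

\bibitem[Gao et~al.(2023)]{GSZ}
Gao, C., Shen, Y. and Zhang, A. Y. (2023). Uncertainty quantification in the Bradley--Terry--Luce model. \emph{Inf. Inference} 12, 1073--1140.

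\bibitem[Han et~al.(2026)]{HLX}
Han, R., Luo, Y. and Xu, Y. (2026). Bradley--Terry model under general comparison graphs. arXiv:2610.06237.

\bibitem[Han et~al.(2020)]{Han20}
Han, R., Ye, R., Tan, C. and Chen, K. (2020). Asymptotic theory of sparse Bradley--Terry model. \emph{Ann. Appl. Probab.} 30, 2491--2515.

\bibitem[Mossel et~al.(2010)]{MOO}
Mossel, E., O'Donnell, R. and Oleszkiewicz, K. (2010). Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171, 295--341.

\bibitem[Nandy and Bhattacharya(2023)]{NB}
Nandy, S. and Bhattacharya, B. B. (2023). Degree heterogeneity in higher-order networks: inference in the hypergraph $\beta$-model. arXiv:2307.02818.

\bibitem[Portnoy(1988)]{Portnoy}
Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Ann. Statist.} 16, 356--366.

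\bibitem[Rotar'(1979)]{Rotar}
Rotar', V. I. (1979). Limit theorems for polylinear forms. \emph{J. Multivariate Anal.} 9, 511--530.

\bibitem[Simons and Yao(1999)]{SY}
Simons, G. and Yao, Y.-C. (1999). Asymptotics when the number of parameters tends to infinity in the Bradley--Terry model for paired comparisons. \emph{Ann. Statist.} 27, 1041--1060.

\bibitem[Sur et~al.(2019)]{SCC}
Sur, P., Chen, Y. and Cand\`es, E. J. (2019). The likelihood ratio test in high-dimensional logistic regression is asymptotically a rescaled chi-square. \emph{Probab. Theory Related Fields} 175, 487--558.

\bibitem[Wilks(1938)]{Wilks}
Wilks, S. S. (1938). The large-sample distribution of the likelihood ratio for testing composite hypotheses. \emph{Ann. Math. Statist.} 9, 60--62.

\bibitem[Yan et~al.(2012)]{Y12}
Yan, T., Li, Y., Xu, J., Yang, Y. and Zhu, J. (2012). Wilks's theorems in some exponential random graph models. arXiv:1201.0058, revised version.

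\bibitem[Yan et~al.(2025)]{Y25}
Yan, T., Li, Y., Xu, J., Yang, Y. and Zhu, J. (2025). Likelihood ratio tests in random graph models with increasing dimensions. \emph{J. Amer. Statist. Assoc.}, doi:10.1080/01621459.2025.2488477; arXiv:2311.05806.

\bibitem[Yan and Xu(2013)]{YX}
Yan, T. and Xu, J. (2013). A central limit theorem in the $\beta$-model for undirected random graphs with a diverging number of vertices. \emph{Biometrika} 100, 519--524.

\bibitem[X.~Yan et~al.(2014)]{XYan}
Yan, X., Shalizi, C., Jensen, J. E., Krzakala, F., Moore, C., Zdeborov\'a, L., Zhang, P. and Zhu, Y. (2014). Model selection for degree-corrected block models. \emph{J. Stat. Mech.}, P05007; arXiv:1207.3994.

\end{thebibliography}

\end{document}
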